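\documentclass{amsart}
\usepackage{amssymb, amsthm}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\disk{\mathbb D}
\def\Cc{\widehat{\C}}
\def\Net{\mathcal N}
\def\sm{\setminus}
\def\eps{\varepsilon}
\def\ol{\overline}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Postsingularly Fixed Newton Maps]{A Classification of Postsingularly Fixed Newton Maps of Entire Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
\noindent
The Newton map of an entire function is postsingularly fixed if its singular orbits form a discrete set and end at roots or at $\infty$. We classify these maps under a uniform bound on their local combinatorics. There may be infinitely many roots and singular values, and no growth condition is imposed.

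Every such map has a Newton graph, which determines it up to affine conjugacy. Conversely, an abstract Newton graph belongs to an entire function if and only if the random walk defined by its channel diagram is recurrent (Definition \ref{Def_Network}).
\end{abstract}
\maketitle

\section{Introduction}
\noindent
A basic goal in the study of Newton's method is to describe all the dynamical systems that it can produce. For a polynomial, every root is joined to $\infty$ by one or more channels within its immediate basin \cite{HSS}, and these channels form the \emph{channel diagram}. R\"uckert and Schleicher \cite{RS} found a restriction on this diagram: two channels of the same root always enclose another root. They proposed this as the beginning of a classification.

For polynomials, that program has been carried out. After work of Tan Lei \cite{Tan} on cubics, Drach, Mikulich, R\"uckert and Schleicher \cite{DMRS} classified the postcritically fixed Newton maps by their \emph{Newton graphs}, which are iterated preimages of the channel diagram. This is the basis for the classification of all postcritically finite Newton maps \cite{LMS} and for the rigidity theory in \cite{DS}. Mamayusupov \cite{Mam} treated functions $pe^q$ with polynomials $p$ and $q$, whose Newton maps are still rational.

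Much less is known for transcendental Newton maps. Immediate basins are simply connected and unbounded \cite{MS}, the Julia set is connected \cite{BFJK1}, and some explicit families have been studied in detail \cite{BFJK2,FF}. The main theorem of \cite{RS} applies to entire functions under a finiteness condition between the channels, and Bergweiler \cite{Ber} showed that some condition is needed. We know of no classification. One difficulty is that every simple root is a critical value, so the singular set is usually infinite and unbounded. Thurston's theorem \cite{DH}, on which \cite{DMRS} relies, and its transcendental versions in \cite{Bog,vS} concern maps with finitely many singular values.

In this paper, we extend the classification of \cite{DMRS} to entire functions. We consider postsingularly fixed Newton maps of \emph{bounded type} (Definition \ref{Def_Bounded}); this is a combinatorial condition that always holds for polynomials. We show that these maps have Newton graphs, which in general are not even locally finite. Our main result (Theorem \ref{Thm_Main}) is that the graph determines the map up to affine conjugacy, and that an abstract graph is realized by an entire function if and only if its channel diagram is \emph{recurrent}. So the passage from polynomials to entire functions creates exactly one new obstruction. We do not treat maps of unbounded type, such as the Newton map of $e^z-1$, or singular orbits that end in other cycles.

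As a corollary we obtain a converse to the theorem of R\"uckert and Schleicher: a channel diagram of bounded type occurs in our class if and only if it satisfies their condition and is recurrent. Another corollary classifies the critically fixed maps in our class by infinite planar trees; for finite trees see \cite{Tis,Hlu}.

Recurrence plays a similar role in the theorem of He and Schramm \cite{HS} on infinite circle packings and in Doyle's criterion \cite{Doy} for Speiser graphs. Our proof uses Thurston's pullback iteration, but not his theorem. Its main ingredient is an estimate for Dirichlet integrals which shows that bounded combinatorics forces bounded geometry, however many roots there are. This estimate is related in spirit to the work of Pilgrim and Tan \cite{PT} and of D.~Thurston \cite{Thu} on rational maps.

The paper is organized as follows. Section \ref{Sec_Newton} introduces channel diagrams of entire functions. In Section \ref{Sec_Graphs}, we construct Newton graphs and define their abstract counterparts. Section \ref{Sec_Energy} contains the energy estimate. The main theorem and its corollaries are stated and proved in Section \ref{Sec_Main}.

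\section{Newton Maps and Channel Diagrams}
\label{Sec_Newton}

\subsection{Immediate Basins}
Let $f$ be an entire function that has a root and is not of the form $a(z-\xi)^d$, and let $N(z)=z-f(z)/f'(z)$. The finite fixed points of $N$ are the roots of $f$, and they are attracting. We denote the immediate basin of a root $\xi$ by $U_\xi$; it is not all of $\C$ \cite[Lemma 2.10]{RS}.

\begin{proposition}[Recognizing Newton Maps]
\label{Prop_Newton}
{\em \cite[Proposition 2.8]{RS}} A meromorphic function is the Newton map of an entire function exactly when each of its finite fixed points has multiplier $(m-1)/m$ for some integer $m\ge1$. \qed
\end{proposition}

Closures and boundaries are taken in $\Cc$. When we speak of orbits and preimages, we set $N(\infty)=\infty$. We write $\H$ for the upper half-plane, and $A\asymp B$ if $A/B$ lies between two positive constants. Standard facts on conformal and quasiconformal maps can be found in \cite{Pom,Ahl}.

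\begin{definition}[Postsingularly Fixed]
Let $P$ be the set of finite points on the forward orbits of the singular values of $N$. We call $N$ \emph{postsingularly fixed} if $P$ has no accumulation point in $\C$ and every point of $P$ is eventually mapped to a root or to $\infty$.
\end{definition}

\begin{lemma}[Channels]
\label{Lem_Channels}
Let $N$ be postsingularly fixed and $\xi$ a root. Then $U_\xi\cap P=\{\xi\}$, and there are $k\geq 1$ and a conformal map $w:U_\xi\to\disk$ with $w\circ N=w^{k+1}$. The $k$ fixed radii correspond to arcs from $\xi$ to $\infty$, which we call the \emph{channels} of $\xi$. If $k$ is bounded over all roots, then each compact subset of $\C$ meets only finitely many channels.
\end{lemma}
\begin{proof}
Take a small disk $D_0$ around $\xi$ with $N(\ol{D_0})\subset D_0$ that contains no other point of $P$, and let $D_j$ be the component of $N^{-j}(D_0)$ containing $\xi$. Then $N^{\circ j}:D_j\to D_0$ is a covering over $D_0\sm\{\xi\}$. Hence $D_j$ is a disk in which $\xi$ is the only preimage of $\xi$. Since $U_\xi=\bigcup D_j$, the claims on $P$ and $w$ follow.

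For $z$ on a channel, the hyperbolic distance in $U_\xi$ from $z$ to $N(z)$ is at most $\log(2k+2)$. Koebe's theorem gives
\[
|N(z)-z|\le C_k\operatorname{dist}(z,\partial U_\xi).
\]
A finite accumulation point of a channel on $\partial U_\xi$ would thus be a fixed point, which is impossible. Now let $k$ be bounded, and suppose that points $z_j$ on channels of distinct roots converge in $\C$. The limit is not a root, so $|N(z_j)-z_j|$ is bounded below. Then the basins contain disks of a fixed radius around the $z_j$, although they are disjoint.
\end{proof}

\subsection{Faces and Ends}
\begin{definition}[Channel Diagram]
A \emph{channel diagram} $\Delta\subset\Cc$ is a non-empty union of arcs (\emph{channels}), each joining a point of $\C$ (a \emph{root}) to $\infty$, such that the arcs meet only at their endpoints and each compact subset of $\C$ meets only finitely many of them. The components of $\Cc\sm\Delta$ are its \emph{faces}. It has \emph{bounded type} if, for some $D$, each root has at most $D$ channels and each face has at most $D$ roots on its boundary.
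\end{definition}

A face with $m$ roots on its boundary is a $2m$-gon whose vertices are alternately roots and $\infty$. Here and below, a polygon may pass through the same edge or vertex more than once. We call the $m$ vertices at $\infty$ the \emph{ends} of the face. Neighborhoods of an end are taken in the closed polygon.

\begin{definition}[Bounded Type]
\label{Def_Bounded}
A postsingularly fixed Newton map has \emph{bounded type} if there is a $D$ such that its channels form a channel diagram with bound $D$, each face contains at most $D$ points of $P$, and $N^{\circ D}$ maps each point of $P$ to a root or to $\infty$.
\end{definition}

Every postcritically fixed Newton map of a polynomial has bounded type. So does the Newton map $z-\tan z$ of $\sin z$, whose faces are vertical strips. From now on, $N$ is postsingularly fixed of bounded type. The next lemma is an analogue of the invariance near $\infty$ proved in \cite[Section 5]{RS}.

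\begin{lemma}[Ends Are Repelling]
\label{Lem_Ends}
Map a face $F$ conformally onto $\H$ so that a given end corresponds to $0$. In this coordinate, $N$ extends by reflection to a holomorphic map near $0$ that fixes $0$ with a multiplier $\mu>1$.
\end{lemma}
\begin{proof}
Let $O\subset\H$ be a half-disk around $0$ of small radius $\delta$; it contains no point of $P$. By Lemma \ref{Lem_Channels}, there is a branch $\psi$ of $N^{-1}$ on $O$ that extends to $(-\delta,0)$ and moves each point of this interval towards $0$. Its image avoids $\Delta$, so it lies in $F$. By reflection, $\psi$ maps the disk slit along $[0,\delta)$ into $\C\sm[0,\infty)$. The Schwarz--Pick lemma gives $|\psi(iy)|\le C|\psi(-y)|\le Cy$ for small $y>0$. By the Julia--Wolff lemma, $\psi(z)/z$ has an angular limit $\lambda\in(0,\infty)$ at $0$. Hence $\psi(O)$ contains $iy$ for all small $y$.

The same holds for the branch that preserves $(0,\delta)$. Inverse branches with intersecting images are equal. So $\psi$ extends injectively to the punctured disk, and then to $0$, with $\psi(0)=0$ and $\psi'(0)=\lambda$.

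Now lift $\psi$ to a self-map of the universal cover $\H$ of $F\sm P$, and reflect it across a short interval $I$ around a lift of $0$. We obtain a self-map of the hyperbolic domain $\H\cup I\cup(-\H)$ that is not the identity and has a fixed point with multiplier $\lambda>0$. Therefore $\lambda<1$.
\end{proof}

\section{Newton Graphs}
\label{Sec_Graphs}

\subsection{Preimages of the Channel Diagram}
Let $\Delta$ be a channel diagram of bounded type. Let $g:\C\to\Cc$ be continuous, open, discrete and orientation preserving, and set $g(\infty)=\infty$. We assume that every critical value is eventually mapped to a root or to $\infty$, and we write $P$ for the set of finite points on the orbits of the critical values. We also assume the following, which holds for $N$ by Lemmas \ref{Lem_Channels} and \ref{Lem_Ends}.
\begin{itemize}
\item[(N1)] Each channel is mapped homeomorphically onto itself, and a neighborhood of each end is mapped homeomorphically onto a neighborhood of that end.
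\item[(N2)] At each root, every angle between consecutive channels is mapped over itself with exactly one additional full turn.
\end{itemize}
By (N1), $g(z)\to\infty$ when $z\to\infty$ within $\Delta$ or within a single face. So $g$ has no finite asymptotic values, and for $N$ the two meanings of $P$ agree. Moreover, if a domain $V$ is disjoint from $\Delta$, then every component of $g^{-1}(V)$ lies in a face and maps properly onto $V$.

Let $\Delta_0=\Delta$, and let $\Delta_{n+1}\supset\Delta_n$ be the component of $g^{-1}(\Delta_n)$ that contains $\Delta$. The iterated lifts of channels are called \emph{edges}. Each edge joins a \emph{Fatou vertex} (an iterated preimage of a root) to a \emph{Julia vertex} (an iterated preimage of $\infty$). For a polygon bounded by edges, a passage of its boundary through a Julia vertex is a \emph{corner}, and a passage through a Fatou vertex is a \emph{sector}.

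\begin{lemma}[Faces Are Polygons]
\label{Lem_Polygons}
For all $n\geq 0$, the following hold.
\begin{enumerate}
\item[(a)] The Julia vertices of $\Delta_n$ form a countable compact set, away from which $\Delta_n$ is a locally finite graph. Every edge of $g^{-n}(\Delta)$ that meets $\Delta_n$ belongs to $\Delta_n$.
\item[(b)] Each face of $\Delta_{n+1}$ arises from a component $W$ of $g^{-1}(V)$, for some face $V$ of $\Delta_n$, by filling in its holes. It is a polygon whose boundary path covers that of $V$ at most $\deg(g|_W)$ times.
\item[(c)] Each corner of $\Delta_n$ is mapped to an end by $g^{\circ n}$, and it is also a corner of $\Delta_{n+1}$. The corners at $\infty$ are the ends.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction. An open edge contains no critical value, so by properness its preimage consists of open edges. Each of these is a channel or lies in one face of $\Delta$, and in the second case it cannot reach $\infty$, by (N1). Since $g$ is locally a power map, (a) follows.

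The boundary of a face of $\Delta_{n+1}$ contains an inner point of an edge. Let $W$ be the adjacent component of $\Cc\sm g^{-1}(\Delta_n)$ within this face. It maps properly onto a face $V$ of $\Delta_n$, so it is bounded by finitely many closed edge paths that cover the boundary path of $V$. Let $X$ be the component of $\Cc\sm W$ containing $\Delta_{n+1}$; the others are the \emph{holes} of $W$. The set $\partial X\subset g^{-1}(\Delta_n)$ is connected and meets $\Delta_{n+1}$, so it lies in $\Delta_{n+1}$. Hence the face equals $\Cc\sm X$. This proves (b).

By (b), $g^{\circ n}$ maps a neighborhood of a corner homeomorphically onto a neighborhood of an end. Near an end, the face is disjoint from $g^{-1}(\Delta)$. This proves (c).
\end{proof}

\begin{definition}[Topological Newton Map]
\label{Def_Top}
We call $g$ a \emph{topological Newton map} if, in addition, there are $D,\ell\geq1$ with the following properties.
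\begin{itemize}
\item[(N3)] Each face of $\Delta$ has at least two ends and contains at most $D$ points of $P$, and $g$ is at most $D$-to-one on it.
\item[(N4)] We have $P\subset\Delta_\ell$, and no face of $\Delta_\ell$ has two ends. If a face $G$ of $\Delta_\ell$ contains a component of $g^{-1}(G)$, then this component has an end.
\end{itemize}
We call $\Delta_\ell$ a \emph{Newton graph} of $g$.
\end{definition}

Two topological Newton maps $g$ and $\tilde g$ are \emph{equivalent} if, for some $n$ with $P\subset\Delta_n$, there are orientation preserving homeomorphisms $h,h'$ of $\Cc$ that fix $\infty$, map $\Delta_n$ onto $\tilde\Delta_n$, induce the same bijections on vertices and edges, and satisfy
\[
h\circ g=\tilde g\circ h' .
\]
If $P\subset\Delta_n$, then $\Delta_{n+1}=g^{-1}(\Delta_n)$, and $g$ maps the open edges and faces of $\Delta_{n+1}$ homeomorphically onto those of $\Delta_n$. So an equivalence class is a combinatorial object: a planar graph with a self-map.

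Call an orientation preserving homeomorphism \emph{cellular} for $\Delta_n$ if it preserves each vertex, edge and face. By Lemma \ref{Lem_Polygons}(a), the spherical diameters of the cells tend to zero, so such maps can be defined cell by cell. In particular, a cellular homeomorphism $\kappa$ lifts to a homeomorphism $\hat\kappa$ that is cellular for $\Delta_{n+1}$ and satisfies $g\circ\hat\kappa=\kappa\circ g$. With $\kappa=h^{-1}\circ h'$, the pair $(h',h'\circ\hat\kappa)$ is an equivalence at level $n+1$. An equivalence also preserves the graphs of lower level. Thus the choice of $n$ does not matter.

\subsection{Existence of Newton Graphs}
We now show that $N$ satisfies (N3) and (N4). The first step is a variant of the fixed point count in \cite[Section 4]{RS}.

\begin{lemma}[Degree Counts Ends]
\label{Lem_Count}
Let $V$ be a face of $\Delta_n$ and $W\subset V$ a component of $N^{-1}(V)$. Then the degree of $N:W\to V$ equals the number of ends of $W$.
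\end{lemma}
\begin{proof}
Let $\chi:V\to\disk$ be a Riemann map and $R=\chi\circ N\circ\chi^{-1}:\chi(W)\to\disk$. For $0<s<1$, Rouch\'e's theorem shows that $R(z)=sz$ has exactly $\deg R$ solutions. As $s\to1$, they can accumulate only at points $\omega$ that correspond to fixed points of $N$ in $\ol V$, that is, to sectors at roots or to ends of $W$.

At a root, Lemma \ref{Lem_Channels} would give $|R(z)-\omega|=o(|z-\omega|)$ along these solutions. This is impossible, because $|sz-\omega|\geq s|z-\omega|$ for $|z|<1=|\omega|$. At an end, $R$ extends holomorphically with multiplier $\mu>1$. So there is exactly one solution near $\omega$, and it lies in $\disk$ because it has the form
\[
z=\omega\Bigl(1-\frac{1-s}{\mu-1}+o(1-s)\Bigr). \qedhere
\]
\end{proof}

For polynomials, the existence of Newton graphs is due to \cite{DMRS}, and the last step of the following proof is taken from there. We need the level to be bounded independently of the number of roots.

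\begin{theorem}[Newton Graph]
\label{Thm_Graph}
A postsingularly fixed Newton map of bounded type is a topological Newton map, with $\ell=3D$.
\end{theorem}
\begin{proof}
Let $F$ be a face of $\Delta$ with $m$ ends. If $m=1$, the component of $N^{-1}(F)$ at the end is adjacent to both sides of $F$. By (N2) it has degree at least two, contrary to Lemma \ref{Lem_Count}. So $m\geq2$. By the same lemma, each point of $F$ has $m$ preimages in $F$. We apply the argument principle to $F$ with its ends cut off. It shows that the number of preimages in $F$ of a point $y$ exceeds the number of poles in $F$ by $1$ if $y\in F$, and by $0$ if $y\notin\ol F$. Since $N$ is open, it is at most $m$-to-one on $F$. This proves (N3).

\emph{The ends get separated.} Fix an end and let $V_n$ be the face of $\Delta_n$ at this end. Suppose that $V_n$ and $V_{n+1}$ have the same $q\geq2$ ends and contain the same points of $P$. By Lemmas \ref{Lem_Polygons} and \ref{Lem_Count}, the boundary path of $V_{n+1}$ covers that of $V_n$ at most $q$ times. The ends cut both paths into $q$ arcs. Each arc of $V_{n+1}$ is mapped over the corresponding arc of $V_n$ with some number of additional full turns, and these numbers add up to at most $q-1$. So some arc $I'$, between ends $c$ and $c'$, is mapped onto the corresponding arc $I$ without additional turns.

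Let $\alpha\subset V_n$ be a simple arc from $c$ to $c'$ that runs so close to $I$ that no point of $P$ lies between them. It has a lift $\alpha'$ from $c$ to $c'$ along $I'$. Both arcs have all of $P\cap V_n$ on the same side, so they are homotopic in $V_n\sm P$. Truncate $\alpha$ near its ends and lift it repeatedly. By homotopy lifting and Lemma \ref{Lem_Ends}, we obtain paths whose endpoints converge to $c$ and $c'$. But lifting does not increase hyperbolic length in $V_n\sm P$. This is a contradiction.

So the total number of ends and points of $P$ in $V_n$ decreases strictly until one end is left. Hence for $n\geq2D$, no face of $\Delta_n$ has two ends.

\emph{The preimages become connected.} Let $n\geq 2D$, and suppose that a component $W$ of $N^{-1}(V)$ has a hole $X$, where $V$ is a face of $\Delta_n$. Let $V'$ be the face of $\Delta_n$ containing $W\cup X$. Then $V'\ne V$, since otherwise $N|_W$ would have degree one by Lemma \ref{Lem_Count}. The set $N(X)\sm V=N(W\cup X)\sm V$ is non-empty, open and closed in the connected set $\Cc\sm V$. Hence $N(X)\supset V'$, and $X$ contains a component of $N^{-1}(V')$. This component has no end, contrary to Lemma \ref{Lem_Count}.

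Therefore $\Delta_{n+1}=N^{-1}(\Delta_n)$ for $n\geq2D$, and $\Delta_{3D}\supset N^{-D}(\Delta)\supset P$. The last condition in (N4) follows from Lemma \ref{Lem_Count}.
\end{proof}

\subsection{Recurrence}
\begin{definition}[Recurrent Diagram]
\label{Def_Network}
The network $\Net(\Delta_n)$ has a node $(e,i)$ for each edge $e$ and each integer $i\geq0$, where $(e,0)$ is identified with the Fatou vertex of $e$. We link $(e,i)$ to $(e,i+1)$. For each corner with sides $e$ and $e'$, we also link $(e,i)$ to $(e',i)$ for all $i$. The channel diagram $\Delta$ is \emph{recurrent} if the simple random walk on $\Net(\Delta)$ is recurrent.
\end{definition}

Thus $\Net(\Delta)$ is obtained by putting an infinite ladder into each end. Finite diagrams are recurrent, and for $\sin z$ the network is $\Z^2$ with one row of links doubled.

The \emph{energy} of a function on the nodes is the sum of its squared differences along the links. Recall that a connected network is recurrent if and only if, for each finite set of nodes, there are finitely supported functions of arbitrarily small energy that equal $1$ on this set.

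\begin{lemma}[Recurrence of Newton Graphs]
\label{Lem_Recurrence}
For a topological Newton map, $\Net(\Delta_\ell)$ is recurrent if and only if $\Delta$ is recurrent.
\end{lemma}
\begin{proof}
One direction holds because $\Net(\Delta)\subset\Net(\Delta_\ell)$. For the other, place the nodes along their edges, so that they accumulate exactly at the Julia vertices. Fix a finite set $A$ of nodes. For each Julia vertex $x$, we construct functions $u_x$ with values in $[0,1]$ and arbitrarily small energy that vanish on $A$ and equal $1$ near $x$. This suffices. Indeed, the Julia vertices are countable, so we can make the sum of the energies small. By compactness, the maximum of finitely many $u_x$ equals $1$ outside a finite set, and its energy is at most this sum.

Let $j$ be minimal with $g^{\circ j}(x)=\infty$. Choose a disk $O$ around $x$ that $g^{\circ j}$ maps properly onto a disk around $\infty$, with no branching except at $x$. Call a face of $\Delta$ \emph{small} if its closure lies in $g^{\circ j}(O)$; all but finitely many faces are small. Take $u:\Net(\Delta)\to[0,1]$ of small energy that equals $1$ outside a finite set and vanishes on a large finite set, including the roots of all faces that are not small. Choose a root $\xi_F$ of each face $F$.

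For the edges $e$ at $x$, put $u_x(e,i)=u(g^{\circ j}(e),i)$. At any other node, put $u_x=u(\xi_F)$ if the node lies in a lift $\tilde F\subset O$ of a small face $F$, and $u_x=0$ otherwise. Then $u_x=1$ near $x$ and $u_x=0$ on $A$.

The links of the edges and corners at $x$ cover those of $\Net(\Delta)$ finitely often. Each $\tilde F$ is bounded by edges at $x$, so any other link contributes to the energy only if it starts at the Fatou vertex of such an edge. There are boundedly many links at each of these vertices. If such a link enters some $\tilde F$, the difference along it is at most the oscillation of $u$ on the roots of $F$, which are joined by at most $D$ links. Otherwise $u_x$ vanishes at both of its nodes. So the energy of $u_x$ is at most a constant times that of $u$.
\end{proof}

\section{An Energy Estimate}
\label{Sec_Energy}

We fix a topological Newton map $g$ with Newton graph $\Gamma=\Delta_\ell$, and let $Y$ be the sphere without the Julia vertices of $\Gamma$. The letter $C$ denotes constants that depend only on $D$ and $\ell$. By (N3) and Lemma \ref{Lem_Polygons}, each face of $\Gamma$ has between $2$ and $C$ corners, and each Fatou vertex has at most $C$ edges.

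\subsection{Structures and Their Pullbacks}
\begin{definition}[Structure]
A \emph{structure} $\tau$ consists of
\begin{itemize}
\item a complex structure on $Y$ in which the edges are locally quasi-arcs and the Riemann map of each face extends to a homeomorphism of the closed polygon;
\item a parameter $r\in[0,1]$ on each edge, with $r=0$ at the Fatou vertex;
\item disjoint coordinate disks $\{|w|<1/2\}$ centered at the Fatou vertices, in which $\Gamma$ consists of equally spaced radii with $r=|w|$. These coordinates are taken up to rotation.
\end{itemize}
Let $B$ be the union of the disks $\{|w|<1/4\}$. Two structures are \emph{$K$-equivalent} if there is a cellular $K$-quasiconformal homeomorphism between them that respects $r$ on $\Gamma$ and $w$ on $B$. We identify $1$-equivalent structures.
\end{definition}

We call $\tau$ \emph{parabolic} if the Riemann surface $Y$ has no Green's function. Then $Y$ is conformal to the complement of a compact set of capacity zero. Such a set is totally disconnected, so the complex structure extends uniquely to the sphere.

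For parabolic $\tau$, the \emph{pullback} $\sigma\tau$ is defined by requiring that $g$ be holomorphic from $\sigma\tau$ to $\tau$ and have the form $w\mapsto w^d$, $r\mapsto r^d$ at each Fatou vertex and on its edges, where $d$ is the local degree. The edges of $\Gamma$ are again equally spaced, by (N2) and Lemma \ref{Lem_Polygons}(a). Note that the new coordinate is defined for $|w|<2^{-1/d}$. Since cellular homeomorphisms lift, $\sigma$ preserves $K$-equivalence.

Suppose that $g$ is equivalent to a Newton map $N$. By Lemma \ref{Lem_Channels} and induction, the basin component around each Fatou vertex is a disk that $N$ maps to the next one by a power map. These coordinates define a parabolic structure with $\sigma\tau=\tau$.

If an edge is eventually mapped to one of the $k$ channels of a root, we give it a second parameter $t$ by $r=4^{-(k+1)^{-t}}$. Then $t=0$ means $r=1/4$, the map $r\mapsto r^d$ is a translation in $t$, and on channels it is $t\mapsto t-1$.

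The \emph{standard structure} $\tau_{\rm st}$ is defined as follows. On each face, choose a smooth Riemannian metric and smooth boundary parameters such that each sector is a Euclidean sector $\{|w|<1/2\}$ of the required angle, and each corner is a half-strip $[2,\infty)\times[0,1]$ with first coordinate $t$ on both sides. We let these choices depend only on the cyclic list of angles and numbers $k$, so there are finitely many types of faces. Glue the faces according to $r$. Up to a bi-Lipschitz change, the resulting metric on $Y$ is smooth and complete, with bounded curvature and positive injectivity radius, and it is roughly isometric to $\Net(\Delta_\ell)$. By Kanai's theorem \cite{Kan}, such a surface is parabolic exactly when the network is recurrent. With Lemma \ref{Lem_Recurrence}, we get
\begin{equation}
\label{Eq_Type}
\tau_{\rm st}\text{ is parabolic}\iff\Delta\text{ is recurrent}.
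\end{equation}

\subsection{The Estimate}
Let $G$ be a face of $\Gamma$ and $u$ a real function on $G$ with finite Dirichlet integral $E(u)$. In each sector of $G$, fix a small \emph{sample disk}, compactly contained in the part $\{|w|<1/4\}$ of the sector and depending only on its angle. The \emph{value} of $u$ on the sector is its mean over this disk in the coordinate $w$. For a corner $c$ of $G$, let $\delta_c(u)$ be the value on the following sector minus the value on the preceding one. Put
\[
\rho(c,\tau)=\sup\{|\delta_c(u)| : E(u)\le1\}.
\]
This is finite by the Poincar\'e inequality. One may think of $\rho^2$ as the electrical resistance between the two sectors. The idea of the next lemma is that after pulling back, current can also flow around the other side of the face.

\begin{lemma}[Contraction]
\label{Lem_Energy}
There is a $\theta=\theta(D,\ell)<1$ with the following property. For every corner $c$ of a face $G$, whenever the pullbacks are defined,
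\begin{align}
\rho(c,\sigma\tau)&\le\rho(g(c),\tau)+C, \label{Eq_One}\\
\rho(c,\sigma^\ell\tau)&\le\theta\max_{c'}\rho(g^{\circ\ell}(c'),\tau)+C, \label{Eq_Contract}
\end{align}
where $c'$ runs through the corners of $G$.
\end{lemma}
\begin{proof}
Let $s\in\{1,\ell\}$ and let $E(u)\le1$ with respect to $\sigma^s\tau$. Let $G_c\subset G$ be the face of $\Delta_{\ell+s}$ at the corner $c$. Then $g^{\circ s}$ maps $G_c$ conformally onto the face of $\Gamma$ at $g^{\circ s}(c)$; let $\psi$ be the inverse. In the two adjacent sectors, $\psi$ is a branch of $w^{1/d}$ with $d\le C$. So the value of $u\circ\psi$ on such a sector is a mean of $u$ with respect to one of finitely many bounded densities, compactly supported in the part $\{|w|<2^{-1/d}\}$ of the corresponding sector of $G$. By the Poincar\'e inequality, it differs from the value of $u$ by at most $C$. Conformal invariance of $E$ gives
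\[
|\delta_c(u)|\le\rho(g^{\circ s}(c),\tau)\sqrt{E(u|_{G_c})}+C .
\]
This implies \eqref{Eq_One}.

Now let $s=\ell$, let $G$ have $m$ corners, and let $M$ be the maximum in \eqref{Eq_Contract}. Each $g^{\circ\ell}(c')$ is an end, and no face of $\Gamma$ has two ends. Hence the $m$ faces $G_{c'}$ are disjoint, and
\[
\Bigl(\sum_{c'}\delta_{c'}(u)^2\Bigr)^{1/2}\le M+C .
\]
On the other hand, $\sum_{c'}\delta_{c'}(u)=0$. By the Cauchy--Schwarz inequality, this implies $\delta_c(u)^2\le(1-1/m)\sum_{c'}\delta_{c'}(u)^2$. Since $m\le C$, we obtain \eqref{Eq_Contract}.
\end{proof}

\begin{corollary}[A Priori Bound]
\label{Cor_Apriori}
If $\sigma\tau=\tau$, or if $\tau=\sigma^n\tau_{\rm st}$ for some $n\geq 0$, then $\rho(c,\tau)\le C$ for all corners $c$.
\end{corollary}
\begin{proof}
For $\tau_{\rm st}$, the supremum over all corners is at most $C$, and Lemma \ref{Lem_Energy} keeps it bounded under iteration.

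For a fixed structure, we do not know in advance that the supremum is finite. Let $F$ be a face of $\Delta$, and let $M_F<\infty$ be the maximum of $\rho$ over its ends. If $G$ is the face of $\Gamma$ at one of these ends, then $g^{\circ\ell}$ maps the boundary path of $G$ onto that of $F$, by Lemma \ref{Lem_Polygons}(b). So all corners of $G$ are mapped to ends of the same face $F$. Now \eqref{Eq_Contract} gives $M_F\le\theta M_F+C$. This bounds $\rho$ on all ends, and \eqref{Eq_One} bounds it on the other corners.
\end{proof}

\subsection{Bounded Geometry}
For a corner $c$ of a face $G$, the \emph{strip coordinate} $\zeta$ maps $G$ conformally onto $\{0<\Im\zeta<\pi\}$, sending $c$ to $0$ and the adjacent sectors to $-\infty$ and $+\infty$. On the two sides of $c$, the points with parameter $t$ go to real numbers $-a(t)<0<b(t)$.

Consider $c$ in the structure $\sigma^s\tau$, and let $a_*,b_*$ be the corresponding functions for $g^{\circ s}(c)$ in $\tau$. In strip coordinates, the inverse branch of $g^{\circ s}$ at $c$ extends by reflection to a univalent self-map $\Theta$ of $\{|\Im\zeta|<\pi\}$ with $\Theta(0)=0$. We have
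\begin{equation}
\label{Eq_Shift}
a(t)=-\Theta(-a_*(t-p)),\qquad b(t)=\Theta(b_*(t-p')),
\end{equation}
with constants $p,p'\geq0$ in $[s-\ell,s+C]$, because after $\ell$ steps every edge is a channel.

A \emph{bounded orbit} is a finite or infinite sequence of structures with $\tau_{n+1}=\sigma\tau_n$ on which $\rho$ is uniformly bounded, and which either starts with $\tau_{\rm st}$ or has no first term. Below, constants may also depend on the bound for $\rho$.

\begin{proposition}[Bounded Geometry]
\label{Prop_Geometry}
There is a $K$ such that each structure in a bounded orbit is $K$-equivalent to $\tau_{\rm st}$. Along the orbit, $\Theta'(0)\le Ce^{-s/C}$, and $\Theta'(0)\asymp1$ for $s=1$.
\end{proposition}
\begin{proof}
We first show that at every corner,
\begin{equation}
\label{Eq_Sides}
a(0)\asymp b(0)\asymp1,\qquad -\frac{a'(t)}{a(t)}\asymp-\frac{b'(t)}{b(t)}\asymp1,\qquad a(t)\asymp b(t)
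\end{equation}
for $t\geq-T$, with constants depending on $T$. For $\tau_{\rm st}$ this holds by construction.

Let $\alpha$ be the angle of the sector at $-\infty$. By reflection, $e^\zeta$ is a univalent function of $w^{\pi/\alpha}$ on the disk of radius $2^{-\pi/\alpha}$, and it vanishes at the center. Koebe's theorem gives $-a'(t)\asymp1$ as long as $t\geq-T$ and $r\le1/3$. In particular, $a(0)\geq1/C$. It also gives $\Re\zeta\le-a(0)+C$ on the sample disk. The other sector is treated in the same way. Let $L=a(0)+b(0)$, and let $u$ be $\Re\zeta$ truncated to $[-a(0),b(0)]$. Then $E(u)=\pi L$ and $|\delta_c(u)|\geq L-C$. Since $\rho$ is bounded, so is $L$. This proves \eqref{Eq_Sides} for $-T\le t\le0$.

For $t>0$, go back $s=\lceil t\rceil+\ell$ steps along the orbit, or stop earlier if $\tau_{\rm st}$ is reached. In the first case, $t-p$ and $t-p'$ lie in $[-C,0]$. In the second, they are at least $-C$ and differ by at most $C$. In both cases we already know that $a_*(t-p)$ and $b_*(t-p')$ are bounded and comparable, with logarithmic derivatives comparable to $-1$. On a bounded real interval, Koebe's theorem gives
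\[
|\Theta(x)|\asymp\Theta'(0)|x|\quad\text{and}\quad\Theta'(x)\asymp\Theta'(0).
\]
So \eqref{Eq_Sides} follows from \eqref{Eq_Shift}. For any $s$, we now have $\Theta'(0)\asymp a(p)$, which proves the claims on $\Theta'(0)$.

It remains to construct the equivalence. Each corner of a face $G$ gives a half-plane coordinate $e^\zeta$ on $G$. Consider the sector between two consecutive corners. Its vertex and the two points with $r=1/4$ on its sides are uniformly separated in the spherical metric in both coordinates, by \eqref{Eq_Sides} and Koebe's theorem. So the changes between these boundedly many coordinates lie in a compact set of M\"obius maps. Hence we can map $G$ to $\disk$ so that all corners and sectors are uniformly separated and the coordinates $w^{\pi/\alpha}$ range over a compact family.

Do this for the given structure and for $\tau_{\rm st}$, and consider the homeomorphism of $\partial\disk$ that respects $r$. It is uniformly bi-Lipschitz away from the corners. In strip coordinates near a corner, it is a map $y(x)$ with $y'\asymp y/x$ and $|y(x)|\asymp|y(-x)|$, by \eqref{Eq_Sides}. So it is uniformly quasisymmetric. Extend it over the parts $\{|w|\le1/4\}$ of the sectors so that it respects $w$. The remaining domains are quasidisks with a uniform constant, and the map between their boundaries is still uniformly quasisymmetric. By the Beurling--Ahlfors theorem, it has a $K$-quasiconformal extension. The maps of the faces agree on the edges, and quasi-arcs are removable.
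\end{proof}

\section{The Classification}
\label{Sec_Main}

We can now state our main result. In this section, ``Newton map'' means a postsingularly fixed Newton map of bounded type of an entire function. Affine conjugacy corresponds to replacing $f(z)$ by $\lambda f(az+b)$.

\begin{theorem}[Main Theorem]
\label{Thm_Main}
A topological Newton map is equivalent to a Newton map if and only if its channel diagram is recurrent. This Newton map is unique up to affine conjugacy, and Lebesgue almost every orbit converges to a root.

Hence the affine conjugacy classes of Newton maps are in bijection with the equivalence classes of topological Newton maps with recurrent channel diagram.
\end{theorem}

For finite diagrams, recurrence is automatic and we are in the setting of \cite{DMRS}. In the corollaries, diagrams and trees are considered up to orientation preserving homeomorphisms of the plane.

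\begin{corollary}[Realization of Channel Diagrams]
\label{Cor_Diagrams}
A channel diagram of bounded type belongs to a Newton map if and only if it is recurrent and every face has at least two roots on its boundary. In this case it belongs to exactly one Newton map, up to affine conjugacy, all of whose critical points are roots or poles.
\end{corollary}
\begin{proof}[Proof of Corollary \ref{Cor_Diagrams}]
The conditions are necessary by Theorems \ref{Thm_Graph} and \ref{Thm_Main}. Conversely, in each face $F$ with $m$ ends, join consecutive roots by arcs $e_1,\dots,e_m$ that bound a closed disk $Q$. Inside $Q$, attach a thin bigon to each $e_j$. Let $g$ be the identity outside the disks $Q$. Map each bigon homeomorphically onto $Q$, by the identity on $e_j$. Map the remaining inner disk onto $\Cc\sm Q$ with degree $m-1$, branched only over $\infty$.

Then (N1)--(N3) hold, and $P$ is the set of roots. So the faces of $\Delta_1$ are mapped homeomorphically. Those in $F$ that map onto $F$ contain one bigon each, and hence have one end each. Only such a face $G$ can contain a component of $g^{-1}(G)$, and the unique such component has the same end. This gives (N4) with $\ell=1$, and Theorem \ref{Thm_Main} realizes $g$.

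Let $N$ be any Newton map with this diagram whose critical points are roots or poles. By Lemma \ref{Lem_Count}, it has $m$ inverse branches $\psi_j:F\to F$, one for each end. The disks $\psi_j(Q)$ can touch only at critical preimages of roots, so by (N2) they form a closed chain through the roots of $F$. The component of $N^{-1}(\Cc\sm Q)$ along the inner side of this chain is branched only over $\infty$. So it is a disk, it fills the inside of the chain, and it has degree $m-1$. Matching these pieces with those of $g$ gives an equivalence, and uniqueness follows from Theorem \ref{Thm_Main}.
\end{proof}

By a \emph{planar tree} we mean a properly embedded tree in $\C$ with at least one edge. Each complementary component is bounded by a bi-infinite edge path, or by a closed one if the tree is finite. The \emph{extended tree} is obtained by sewing half of the grid $\Z^2$, or a half-cylinder in the finite case, to each of these paths.

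\begin{corollary}[Critically Fixed Case]
The affine conjugacy classes of Newton maps all of whose critical points are fixed are in bijection with the planar trees of bounded degree whose extended tree is recurrent.
\end{corollary}
\begin{proof}
These are the maps from Corollary \ref{Cor_Diagrams} with simple poles, so all faces have two ends. Joining the two roots across each face gives a connected graph. It has no cycles, because both halves of each face are unbounded. Conversely, a tree gives a diagram if we draw one channel from each angle between its edges. The network $\Net(\Delta)$ is the extended tree with the edges of the tree doubled.
\end{proof}

\begin{remark}
The line corresponds to $\sin z$. If we attach finite trees of bounded size to its vertices in any way, the extended tree remains roughly isometric to $\Z^2$. This gives uncountably many Newton maps. On the other hand, the regular tree of degree three is transient. It is therefore not realized, although all of its finite subtrees are.
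\end{remark}

We turn to the proof of Theorem \ref{Thm_Main}, keeping the notation of Section \ref{Sec_Energy}. Existence and uniqueness will both follow from the fact that $\sigma$ has at most one bounded orbit that is infinite to the left.

Let $(\tau_n)_{n\le0}$ be a bounded orbit of parabolic structures. We uniformize each $\tau_n$ to $\Cc$, fixing $\infty$ and sending two chosen roots to $0$ and $1$. Then $g$ becomes a meromorphic function $M_s$ from the plane of $\tau_{-s}$ to the sphere of $\tau_{-s-1}$. We say that a point $z_0$ is \emph{captured} if its orbit $z_{s+1}=M_s(z_s)$ enters $B$. It then stays in $B$.

\begin{lemma}[Almost Every Point Is Captured]
\label{Lem_Area}
The captured points form an open set of full measure.
\end{lemma}
\begin{proof}
Only countably many orbits hit $\infty$. Let $z_0$ be any other point that is not captured, so that its orbit avoids $\Gamma$. We show that $z_0$ is not a density point of the uncaptured set.

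For a corner $c$, let $O_c(\eps)=\{|\zeta|<\eps\}$ in its face. By the proof of Proposition \ref{Prop_Geometry}, these sets are disjoint for a uniform $\eps=\eps_0$. Since $\Theta'(0)\asymp1$ for one step, there is a uniform $\eps<\eps_0$ with $O_c(\eps)\subset\Theta(O_{g(c)}(\eps_0))$. Suppose that the orbit stays in $\bigcup_cO_c(\eps)$ from some point $z_j$ on. Then it follows a sequence of corners $c,g(c),g^{\circ2}(c),\dots$, so $|\zeta(z_j)|\le Ce^{-s/C}$ for all $s$. This is impossible.

So for infinitely many $s$, the point $z_s$ lies outside $B$ and outside all $O_c(\eps)$. Normalized $K$-quasiconformal maps of the disk are uniformly H\"older continuous, so the equivalence with $\tau_{\rm st}$ takes $z_s$ to a point within bounded distance of a Fatou vertex. The standard structure has only finitely many local types, and quasiconformal maps distort hyperbolic distances in a uniform way. Hence there is a simply connected domain $\Omega_s\ni z_s$ without vertices that contains a hyperbolic disk of radius $1/C$ which lies within hyperbolic distance $C$ of $z_s$ and inside an annulus $\{1/8<|w|<1/4\}$.

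All singular values of $M_{s-1}\circ\dots\circ M_0$ are vertices, so we can pull $\Omega_s$ back univalently to $z_0$. By Koebe's theorem, we find a round disk $A_s$ of captured points whose distance from $z_0$ is at most $C$ times its radius. These disks lie in a bounded set, because the pullback of $\Omega_s$ omits the roots. An orbit visits the annuli $\{1/8<|w|<1/4\}$ at most $\ell+1$ times, so no point lies in more than $\ell+1$ of the $A_s$. Hence their radii tend to zero, and the claim follows.
\end{proof}

The next proof is the pullback argument of Sullivan and Thurston.

\begin{proposition}[Rigidity]
\label{Prop_Rigid}
If $(\tau_n)_{n\le0}$ and $(\tau'_n)_{n\le0}$ are bounded orbits of parabolic structures, then $\tau_0=\tau_0'$.
\end{proposition}
\begin{proof}
By Proposition \ref{Prop_Geometry}, $\tau_{-s}$ and $\tau'_{-s}$ are $K^2$-equivalent for every $s$. Lift this equivalence $s$ times. Countable compact sets are removable, so we obtain a $K^2$-quasiconformal map $\kappa_s$ of $\Cc$ that fixes $0,1,\infty$ and is an equivalence from $\tau_0$ to $\tau'_0$. It is conformal on the set of points that are captured within $s$ steps. By Lemma \ref{Lem_Area}, a subsequence converges to a quasiconformal map that is conformal almost everywhere, and hence to the identity. All $\kappa_s$ agree on $\Gamma\cup B$, so the identity respects $r$ and $w$.
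\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Main}]
Suppose that $g$ is equivalent to a Newton map $N$, and let $\tau=\sigma\tau$ be the corresponding parabolic structure. By Corollary \ref{Cor_Apriori}, the constant sequence $\tau$ is a bounded orbit. By Proposition \ref{Prop_Geometry}, $\tau_{\rm st}$ is quasiconformally equivalent to $\tau$ and hence parabolic. So $\Delta$ is recurrent by \eqref{Eq_Type}. Almost every orbit converges to a root by Lemma \ref{Lem_Area}.

If $g$ is also equivalent to $\tilde N$, then the two structures coincide by Proposition \ref{Prop_Rigid}. So there is an affine map between the dynamical planes that respects the channels and the coordinates $w$. It conjugates $N$ to $\tilde N$ near a root, and therefore everywhere.

Now let $\Delta$ be recurrent, so that $\tau_0=\tau_{\rm st}$ is parabolic. By induction, Corollary \ref{Cor_Apriori} and Proposition \ref{Prop_Geometry} show that all $\tau_n=\sigma^n\tau_0$ are defined, $K$-equivalent to $\tau_0$, and parabolic. Uniformize them as above, and let $h_n$ be a $K$-equivalence from $\tau_0$ to $\tau_n$. Its lift $\hat h_n$ is a $K$-equivalence from $\tau_1$ to $\tau_{n+1}$. Let $M$ be the meromorphic function that represents $g$ from $\tau_1$ to $\tau_0$. Then
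\begin{equation}
\label{Eq_Limit}
h_n\circ M\circ\hat h_n^{-1}\text{ is meromorphic},\qquad \hat h_n\circ h_1=h_{n+1}\text{ on }\Gamma\cup B.
\end{equation}

Choose $n_i\to\infty$ such that, for every $j\in\Z$, the maps $h_{n_i+j}$ and $\hat h_{n_i+j}$ converge uniformly and the univalent parametrizations of all coordinate disks converge locally uniformly. The limits define parabolic structures $\tau^*_j$ that are $K$-equivalent to $\tau_0$. The properties \eqref{Eq_Limit} pass to the limit, where they say that $\tau^*_{j+1}=\sigma\tau^*_j$. A $K$-equivalence changes $\rho$ by a factor of at most $\sqrt K$, so this orbit is bounded. Applying Proposition \ref{Prop_Rigid} to $(\tau^*_j)_{j\le0}$ and $(\tau^*_{j+1})_{j\le0}$, we find that $\sigma\tau^*_0=\tau^*_0$.

This means that there are homeomorphisms $h$ and $h'$, uniformizing $\tau_0^*$ and $\sigma\tau^*_0$, that differ by a cellular homeomorphism and such that
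\[
N=h\circ g\circ(h')^{-1}
\]
is meromorphic and acts on the graph $h(\Gamma)$ by $r\mapsto r^d$ and $w\mapsto w^d$. The only finite fixed points of $N$ on this graph are the roots, and they are superattracting by (N2). Suppose that $N$ has a fixed point in a face $G$. It lies in a component of $N^{-1}(G)$ within $G$, and this component has an end by (N4). In the strip coordinate of this end, the inverse branch is a self-map $\Theta$ of $\{|\Im\zeta|<\pi\}$ that fixes $0$ and a second point. Then $\Theta$ is the identity, which is absurd.

By Proposition \ref{Prop_Newton}, $N$ is the Newton map of an entire function. Its channel diagram is $h(\Delta)$. It has no finite asymptotic values by (N1), so its postsingular set is $h(P)$. By (N3) and (N4), it is postsingularly fixed of bounded type, and it is equivalent to $g$. The last statement of the theorem now follows from Theorem \ref{Thm_Graph}.
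\end{proof}

\end{document}
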